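\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[The covering radius of Minkowski sums]{The Brunn--Minkowski problem for the covering radius in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice covering radius $\mu$ of a Minkowski sum of $d$-dimensional convex bodies is studied. It is shown that $\mu^{-d}$ is superadditive, and that there are two origin symmetric covering bodies whose sum has covering radius $1-O(\log^2 d/d)$. Hence the best constant in the Brunn--Minkowski type inequality of Codenotti, Freyer and Krivoku\'ca is $\frac12+d^{-1+o(1)}$, where $\frac12$ is the trivial bound. Moreover, central symmetrization can nearly double the covering radius, and monotonicity and homogeneity are the only dimension-free restrictions on the covering radii of the Minkowski combinations of two bodies.
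\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\RR^d$, i.e., a compact convex set with non-empty interior, is called \emph{covering} if $K+\ZZ^d=\RR^d$. Its \emph{covering radius} $\mu(K)$ is the least $t>0$ for which $tK$ is covering. The reciprocal $\mu(K)^{-1}$ is a monotone, translation invariant and $1$-homogeneous measure of size, just like $\vol(K)^{1/d}$ and the lattice width. The latter two functionals are superadditive under Minkowski addition. This led Codenotti, Freyer and Krivoku\'ca \cite{cfk} to ask for the largest constant $c_d$ such that
\begin{equation}
\label{eq:bm}
\mu(K_1+K_2)^{-1}\geq c_d\left(\mu(K_1)^{-1}+\mu(K_2)^{-1}\right)
\end{equation}
holds for all convex bodies $K_1,K_2\subset\RR^d$. They proved $c_2=\frac34$ \cite[Theorem 1.4]{cfk}. For $d\geq3$, the available bounds were $\frac12\leq c_d\leq\frac34$. The upper one is inherited from the plane, and the lower one merely expresses that $K_1+K_2$ contains a translate of each summand.

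Our main result determines the limit of $c_d$, as well as the rate of convergence up to a logarithmic factor. Throughout the paper, the constants hidden in $O(\cdot)$ are absolute.

\begin{theorem}[Theorem \ref{thm:power} and Corollary \ref{cor:upper}]
\label{thm:main}
For all $d\geq2$ we have
\[
\frac12+\frac{\log 2}{2d}\;\leq\; c_d\;\leq\;\frac12+O\!\left(\frac{\log^2 d}{d}\right).
\]
More precisely, the following statements hold.
\begin{enumerate}
\item Any two convex bodies $K_1,K_2\subset\RR^d$ satisfy
\begin{equation}
\label{eq:power}
\mu(K_1+K_2)^{-d}\geq\mu(K_1)^{-d}+\mu(K_2)^{-d}.
\end{equation}
\item There are origin symmetric convex bodies $K_1,K_2\subset\RR^d$ with
\[
\mu(K_1)=\mu(K_2)=1\quad\text{and}\quad\mu(K_1+K_2)\geq1-O\!\left(\frac{\log^2 d}{d}\right).
\]
\end{enumerate}
\end{theorem}

The second statement is the heart of the paper. It says that adding one covering body to another may have almost no effect on the covering radius, although the sum has volume at least $2^d$. In particular, \eqref{eq:bm} holds in all dimensions only with the trivial constant, and the exponent $d$ in \eqref{eq:power} cannot be lowered by more than a factor of order $\log^2d$.

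The same phenomenon occurs if the second summand is the reflection of the first. Recall that $\mu(K-K)=\frac12\mu(K)$ if $K$ is centrally symmetric, and that $\mu(K-K)\leq\mu(K)$ in general.

\begin{theorem}[Theorem \ref{thm:difference_text}]
\label{thm:difference}
For all $d\geq2$ there is a convex body $K\subset\RR^d$ with
\[
\mu(K-K)\geq\left(1-O\!\left(\frac{\log d}{\sqrt d}\right)\right)\mu(K).
\]
\end{theorem}

Thus, passing from $K$ to its central symmetral $\frac12(K-K)$ can multiply the covering radius by $2-o(1)$.

One may still hope that some weaker form of concavity survives in high dimensions. To make this precise, we call
\[
\varphi(\lambda)=\mu\big((1-\lambda)K_1+\lambda K_2\big)^{-1},\qquad\lambda\in[0,1],
\]
the \emph{covering profile} of $K_1$ and $K_2$. A planar example in \cite[Section 3]{cfk} has a profile with two local maxima. We describe all limits of covering profiles.

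\begin{theorem}[Corollary \ref{cor:profiles}]
\label{thm:profiles}
A continuous function $\varphi\colon[0,1]\to\RR_{\geq0}$ is a uniform limit of covering profiles, with the dimension allowed to vary, if and only if $\varphi(\lambda)/\lambda$ is non-increasing and $\varphi(\lambda)/(1-\lambda)$ is non-decreasing on $(0,1)$.
\end{theorem}

The two conditions only restate that $\mu^{-1}$ is monotone and homogeneous. Hence, every dimension-free inequality between the values of a covering profile that is preserved under limits is a consequence of these two properties.

All our examples come from one construction, which we now sketch. Consider a lattice $\Lambda$ with a thin covering by Euclidean balls, and remove from the ball all points that are closer to a fixed generic coset $X$ of $\Lambda$ than to the origin. What remains is a convex body $B$ such that the interior of $2B$ misses $X$. The body $B$ is not covering, but its lattice translates reach all points except those that are unusually close to $X$. To repair this, we add a few coordinates and multiply $B$ by a cube $P$. Each vertex of $P$ gives a new chance to cover a given point. If the lattice is sufficiently equidistributed, then the failures are confined to polynomially many translates of a smaller cube, and these cannot contain all vertices of $P$ once $\dim P$ is a large multiple of $\log d$. Finally, the two summands receive their cubes in complementary coordinates. Their sum then doubles $B$, which does not help, and it hardly enlarges the cubes.

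\subsection*{Related concepts}

The construction relies on one external result, the theorem of Ordentlich, Regev and Weiss \cite{orw_smooth} on smooth lattice coverings, which in turn rests on the work of Dhar and Dvir \cite{dhardvir} on the discrete Kakeya problem. The body $B$ is a variant of a Voronoi cell. The property of the cube that we use, namely that a smaller homothet contains at most one of its vertices, is the familiar extremal example in Hadwiger's covering problem.

The proof of \eqref{eq:power} is elementary. It is a two-body version of an argument going back to Rogers \cite{rogers}: if the lattice translates of $K$ occupy more than half of the space, then $2K$ is covering. See also \cite[Lemma 2.5]{orw_covering} and \cite{gmr}.

Difference bodies have so far been studied from the opposite side. Dadush \cite{dadush} asked how much \emph{smaller} than $\mu(K)$ the number $\mu(K-K)$ can be, and Lian, Wang and Xue \cite{lwx} recently found simplices for which $\mu(K)/\mu(K-K)$ has order $\sqrt{\log d}$. Theorem \ref{thm:difference} shows that the infimum of this ratio over all dimensions is $1$.

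Finally, Kannan and Lov\'asz \cite{kannanlovasz} bounded the covering radius from below by volumes of lattice projections, and this bound does obey a Brunn--Minkowski inequality. After the breakthrough of Reis and Rothvoss \cite{reisrothvoss}, it is now known to be tight up to a factor $O(\log d)$, see \cite{wangxue} and the references therein. This yields nothing for two summands in high dimensions, but it does for many summands. We return to this in Section \ref{sec:many}.

\subsection*{Outline}

In Section \ref{sec:lower} we prove \eqref{eq:power}. Section \ref{sec:construction} contains the construction, the remaining part of Theorem \ref{thm:main} and the proof of Theorem \ref{thm:difference}. In Section \ref{sec:profiles} we prove Theorem \ref{thm:profiles}, together with a version for more than two bodies, and we list what remains open.

\section{A Brunn--Minkowski type inequality in every dimension}
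\label{sec:lower}

We first collect some standard facts. The dilate $tK$ is covering if and only if $t\geq\mu(K)$. If $K$ contains a translate of $L$, then $\mu(K)\leq\mu(L)$. For Cartesian products we have
\begin{equation}
\label{eq:product}
\mu(K\times L)=\max\{\mu(K),\mu(L)\}.
\end{equation}
We call $K$ \emph{$\Lambda$-covering} if $K+\Lambda=\RR^d$, where $\Lambda\subset\RR^d$ is a lattice of full rank. A linear map that takes $\Lambda$ to $\ZZ^d$ commutes with Minkowski addition and preserves origin symmetry, so we are free to choose the lattice when constructing examples.

Let $\pi\colon\RR^d\to\RR^d/\ZZ^d$ be the quotient map. We write $\vol$ also for the Haar probability measure on the torus. The following lemma uses a cell of Voronoi type for the gauge function of $K$, cf.\ \cite{xuezong}.

\begin{lemma}
\label{lem:shrink}
Let $K\subset\RR^d$ be a covering body and let $t\in[0,1]$. Then $\vol(\pi(tK))\geq t^d$.
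\end{lemma}

\begin{proof}
We may assume that the origin is an interior point of $K$. Let $\|x\|_K=\min\{s\geq0:x\in sK\}$. We write $x\prec y$ if $\|x\|_K<\|y\|_K$, or if $\|x\|_K=\|y\|_K$ and $y-x$ is lexicographically positive. This is a total order on $\RR^d$, and every coset of $\ZZ^d$ has a least element. Hence,
\[
T=\{x\in\RR^d: x\prec x+z\text{ for all }z\in\ZZ^d\setminus\{0\}\}
\]
is a Borel set that meets each coset exactly once. So $\vol(T)=1$, and $T\subseteq K$ because $K$ is covering.

Let $x\in T$ and $z\in\ZZ^d\setminus\{0\}$. The triangle inequality for $x+z=(tx+z)+(1-t)x$ gives
\[
\|tx+z\|_K-\|tx\|_K\geq\|x+z\|_K-\|x\|_K\geq0.
\]
If the left hand side vanishes, then $\|x+z\|_K=\|x\|_K$ and so $z$ is lexicographically positive. In any case $tx\prec tx+z$. Thus $tT\subseteq T$, the map $\pi$ is injective on $tT\subseteq tK$, and $\vol(\pi(tK))\geq\vol(tT)=t^d$.
\end{proof}

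\begin{theorem}
\label{thm:power}
Any two convex bodies $K_1,K_2\subset\RR^d$ satisfy \eqref{eq:power}. Consequently,
\[
c_d\geq2^{1/d-1}\geq\frac12+\frac{\log2}{2d}.
\]
\end{theorem}

\begin{proof}
Let $\rho_i=\mu(K_i)^{-1}$ and consider any $\rho$ with
\[
\max\{\rho_1,\rho_2\}\leq\rho<(\rho_1^d+\rho_2^d)^{1/d}.
\]
We apply Lemma \ref{lem:shrink} to the covering body $\rho_i^{-1}K_i$ with $t=\rho_i/\rho$. It shows that $A_i=\pi(\rho^{-1}K_i)$ has measure at least $(\rho_i/\rho)^d$. Hence $\vol(A_1)+\vol(A_2)>1$, so $A_1$ meets $x-A_2$ for every point $x$ of the torus. This means that $\rho^{-1}(K_1+K_2)$ is covering, i.e., $\mu(K_1+K_2)^{-1}\geq\rho$. Taking the supremum over $\rho$ yields \eqref{eq:power}. The bound on $c_d$ follows from $(\rho_1^d+\rho_2^d)^{1/d}\geq2^{1/d-1}(\rho_1+\rho_2)$.
\end{proof}

\begin{remark}
For convex tiles $Q_1,Q_2$ whose difference bodies have nested sets of lattice points, it is shown in \cite[Section 3.1]{cfk} that $\mu(Q_1+Q_2)^{-1}\geq1+1/(d\cdot d!)$, and the bound $1+(1+\frac1d)2^{-d}$ is suggested there. Theorem \ref{thm:power} gives the bound $2^{1/d}$, which is at least as large, for any two covering bodies.
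\end{remark}

\section{Covering bodies whose sum covers poorly}
\label{sec:construction}

We need lattices that are well distributed with respect to two prescribed bodies at once. They are provided by the following result.

\begin{theorem}[{Ordentlich, Regev and Weiss \cite[Theorem 1.1]{orw_smooth}}]
\label{thm:orw}
Let $d>25$, let $\alpha,\beta\in(0,1)$ and let $Z\subset\RR^d$ be a convex body with $\vol(Z)\geq2^{66}(\alpha\beta)^{-6.5}d^3$. If $\Lambda$ is a random lattice of determinant $1$, distributed according to the Haar--Siegel measure, then
\[
\sup_{x\in\RR^d}\left|\frac{\#(\Lambda\cap(Z+x))}{\vol(Z)}-1\right|<\alpha
\]
holds with probability greater than $1-\beta$.
\end{theorem}

For the rest of this section we assume $d>25$ and we fix
\[
N=2^{81}d^3,\qquad r=\lfloor\log_2N\rfloor+1,\qquad\eta=\frac1d.
\]
Note that $2^r>N$ and $r=O(\log d)$.

\begin{lemma}
\label{lem:lattice}
Let $Z_1,Z_2\subset\RR^d$ be convex bodies of equal volume. Then there is a lattice $\Lambda$ with $\det\Lambda=4\vol(Z_1)/N$ such that every coset of $\Lambda$ has at least one point in $Z_1$ and fewer than $N/2$ points in $Z_2$.
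\end{lemma}

\begin{proof}
After a dilation we may assume that both bodies have volume $N/4=2^{79}d^3$. Theorem \ref{thm:orw} applies to each of them with $\alpha=\beta=\frac12$, and the two exceptional events have total probability less than $1$. So for some lattice of determinant $1$, every coset has between $N/8$ and $3N/8$ points in each of the two bodies.
\end{proof}

The next proposition is the core of the argument. It turns a lower bound for a covering number in a low dimension $k$ into a statement on lattice coverings in dimension $d$. The error it incurs is
\begin{equation}
\label{eq:eps}
\eps(d,k)=\frac{2\,(k\log(3d)+\log N)}{d-k}.
\end{equation}

\begin{proposition}
\label{prop:construction}
Let $d=n+k$ with $n,k\geq1$ and suppose that $\eps=\eps(d,k)<1$. Let $Q\subseteq C\subset\RR^k$ be origin symmetric convex bodies. Then there are a lattice $\Lambda\subset\RR^n\times\RR^k$ and an origin symmetric convex body $B\subset\RR^n$ with the following properties.
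\begin{enumerate}
\item The body $\big(2(1-\eps)B\big)\times Q$ is not $\Lambda$-covering.
\item If a compact convex set $P\subseteq C$ cannot be covered by $N$ translates of $Q+\eta C$, then $B\times(P+\eta C)$ is $\Lambda$-covering.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ball\subset\RR^n$ be the Euclidean unit ball and let $|\cdot|$ be the Euclidean norm. We define $0<\sigma<\tau<1$ by
\[
\tau^n=(\eta/3)^k\qquad\text{and}\qquad\sigma^n=(\eta/3)^k/N.
\]
Comparing with \eqref{eq:eps}, we see that $\sigma^2=e^{-\eps}>1-\eps$. The cylinders
\[
Z_1=\ball\times\eta C\qquad\text{and}\qquad Z_2=\tau\ball\times3C
\]
have the same volume. Let $\Lambda$ be the lattice given by Lemma \ref{lem:lattice}.

We begin by choosing the cosets that are to be avoided. Since
\[
\vol(\sigma\ball\times C)=\sigma^n\eta^{-k}\vol(Z_1)=\frac{\vol(Z_1)}{3^kN}<\det\Lambda,
\]
some coset $x_0+\Lambda$ is disjoint from $\sigma\ball\times C$. By symmetry, the same is true for
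\[
X=(x_0+\Lambda)\cup(-x_0+\Lambda).
\]
Let
\[
W=\{w\in\RR^n:(w,q)\in X\text{ for some }q\in Q\}.
\]
Then $W=-W$, and $|w|>\sigma$ for all $w\in W$ because $Q\subseteq C$. We set
\[
B=\left\{y\in\ball:\langle y,w\rangle\leq\frac{|w|^2}{2\sigma^2}\ \text{ for all }w\in W\right\}.
\]
This set is compact, convex and origin symmetric. It contains $\frac12\ball$, since $|w|\leq|w|^2/\sigma^2$ for $w\in W$.

To prove (1), suppose that some $w\in W$ lies in $2(1-\eps)B$. The inequality for this $w$ in the definition of $B$ then gives $|w|^2\leq(1-\eps)\sigma^{-2}|w|^2<|w|^2$, which is absurd. Hence $\big(2(1-\eps)B\big)\times Q$ contains no point of $X$, and its lattice translates do not cover $x_0$.

For (2), we first observe that the points removed from the ball are close to $W$:
\begin{equation}
\label{eq:close}
\ball\setminus B\subseteq W+\sigma\ball.
\end{equation}
Indeed, if $y\in\ball\setminus B$, then $2\langle y,w\rangle>\sigma^{-2}|w|^2$ for some $w\in W$, and thus
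\[
|y-w|^2<|y|^2-(\sigma^{-2}-1)|w|^2\leq1-(\sigma^{-2}-1)\sigma^2=\sigma^2.
\]

Now let $P\subseteq C$ and suppose that a coset $x+\Lambda$ is disjoint from $B\times(P+\eta C)$. We have to show that $P$ is covered by $N$ translates of $Q+\eta C$. The set $x+X$ is a union of two cosets of $\Lambda$, so
\[
D=(x+X)\cap Z_2
\]
has fewer than $N$ elements.

Let $p\in P$. By the choice of $\Lambda$, the cylinder $Z_1+(0,p)$ contains a point $(y,a)$ of $x+\Lambda$. Here $y\in\ball$ and $a\in p+\eta C\subseteq P+\eta C$, so our assumption forces $y\notin B$. By \eqref{eq:close} there is a point $(w,q)\in X$ with $q\in Q$ and $|y-w|\leq\sigma$. The difference $(y-w,a-q)$ belongs to $x+\Lambda-X=x+X$. It also belongs to $Z_2$, because $\sigma<\tau$ and $a-q\in P+\eta C+Q\subseteq3C$. So it is an element of $D$, and
\[
p\in a+\eta C\subseteq(a-q)+Q+\eta C.
\]
As $p\in P$ was arbitrary, we obtain
\[
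P\subseteq\bigcup_{(u,b)\in D}(b+Q+\eta C),
\]
which is the desired covering.
\end{proof}

We apply the proposition to cubes in complementary coordinate subspaces. With a view to Section \ref{sec:profiles}, we allow any number of summands.

\begin{theorem}
\label{thm:summands}
Let $m\geq2$ and let $a_1,\dots,a_m>0$ with $a_1+\dots+a_m\leq2$. If $d$ is sufficiently large in terms of $m$, then there are origin symmetric convex bodies $K_1,\dots,K_m\subset\RR^d$ such that
\begin{equation}
\label{eq:summands_good}
\mu(s_1K_1+\dots+s_mK_m)^{-1}\geq\min\Big\{\sum_{i=1}^ma_is_i,\ \max_{1\leq i\leq m}s_i\Big\}
\end{equation}
for all $s\in\RR_{\geq0}^m\setminus\{0\}$, while
\begin{equation}
\label{eq:summands_bad}
\mu(K_1+\dots+K_m)\geq1-O\!\left(\frac{m\log^2d}{d}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $k=mr$. For large $d$ we have $k\leq d/2$, and $\eps=\eps(d,k)=O(m\log^2d/d)$ is less than $1$. Also $\eps\geq2k/d\geq(m+2)\eta$. We split $\RR^k$ into $m$ blocks of $r$ coordinates, and we let $P_i$ be the cube $[-1,1]^r$ in the $i$-th block, with all other coordinates equal to zero. Let
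\[
C=P_1+\dots+P_m=[-1,1]^k\qquad\text{and}\qquad Q=(1-2\eta)C,
\]
and take $\Lambda$ and $B$ from Proposition \ref{prop:construction}. In this proof, covering radii refer to $\Lambda$.

Any two vertices of $P_i$ differ by $2$ in some coordinate. So a translate of $Q+\eta C=(1-\eta)C$ contains at most one of them. Since there are $2^r>N$ vertices, the body
\[
L_i=B\times(P_i+\eta C)
\]
is $\Lambda$-covering for each $i$. We define
\[
K_i=(a_iB)\times(P_i+\eta C).
\]
All sets involved are convex and contain the origin. Hence, for every $j$,
\[
\sum_{i=1}^ms_iK_i\;\supseteq\;\Big(\sum_{i=1}^ma_is_i\Big)B\times s_j(P_j+\eta C)\;\supseteq\;\min\Big\{\sum_{i=1}^ma_is_i,\ s_j\Big\}L_j,
\]
which proves \eqref{eq:summands_good}.

On the other hand, $K_1+\dots+K_m\subseteq(2B)\times(1+m\eta)C$. Because of
\[
(1-\eps)(1+m\eta)\leq1-\eps+m\eta\leq1-2\eta,
\]
we get
\[
(1-\eps)(K_1+\dots+K_m)\subseteq\big(2(1-\eps)B\big)\times Q.
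\]
The right hand side is not $\Lambda$-covering, so $\mu(K_1+\dots+K_m)>1-\eps$.
\end{proof}

\begin{corollary}
\label{cor:upper}
For all $d\geq2$ there are origin symmetric convex bodies $K_1,K_2\subset\RR^d$ with $\mu(K_1)=\mu(K_2)=1$ and $\mu(K_1+K_2)\geq1-O(\log^2d/d)$. Consequently, $c_d\leq\frac12+O(\log^2d/d)$.
\end{corollary}

\begin{proof}
For bounded $d$ there is nothing to prove, since $c_d\leq1$. For large $d$, we take $m=2$ and $a_1=a_2=1$ in Theorem \ref{thm:summands}. By \eqref{eq:summands_good}, both bodies are covering. Shrinking them until their covering radii are equal to $1$ can only increase the covering radius of their sum. Finally, \eqref{eq:bm} gives $2c_d\leq\mu(K_1+K_2)^{-1}$.
\end{proof}

\begin{remark}
Every covering body contains an inclusion minimal one, and such bodies are polytopes \cite[Proposition 2.1 and Theorem 1.1]{cfk}, see also \cite{lianxue}. So the estimate for $\mu(K_1+K_2)$ in Corollary \ref{cor:upper} is also achieved by a pair of minimal covering polytopes.
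\end{remark}

\subsection{Difference bodies}

For Theorem \ref{thm:difference} we need a single polytope $P$ that is hard to cover by translates of a slightly shrunk copy of $P-P$. A product of simplices will do.

\begin{lemma}
\label{lem:simplex}
Let $\Delta\subset\RR^h$ be an $h$-dimensional simplex and let $\beta\in(0,1)$. A translate of $(1-\beta)(\Delta-\Delta)$ contains at most $1/\beta$ vertices of $\Delta$.
\end{lemma}

\begin{proof}
We identify $\Delta$ with $\conv\{e_0,\dots,e_h\}$ in the hyperplane $\{\sum_jx_j=1\}$ of $\RR^{h+1}$. We write $t^+$ and $t^-$ for the positive and the negative part of a real number $t$. Every $x\in(1-\beta)(\Delta-\Delta)$ satisfies $\sum_jx_j^+\leq1-\beta$.

Let $z$ be a point of the hyperplane and let $\nu=\sum_jz_j^-$. If $e_i\in z+(1-\beta)(\Delta-\Delta)$, then
\[
1-z_i+\sum_{j\neq i}z_j^-\leq1-\beta.
\]
In particular, $z_i>0$, and so $z_i\geq\beta+\nu$. Since $\sum_jz_j^+=1+\nu$, there are at most $(1+\nu)/(\beta+\nu)\leq1/\beta$ such indices $i$.
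\end{proof}

\begin{theorem}
\label{thm:difference_text}
For all $d\geq2$ there is a covering body $K\subset\RR^d$ with $\mu(K-K)\geq1-O(\log d/\sqrt d)$.
\end{theorem}

\begin{proof}
We may assume that $d$ is large. Let
\[
h=\left\lceil\frac{\sqrt d}{\log d}\right\rceil,\qquad\beta=\frac2{h+1},\qquad k=hr.
\]
Then $k=O(\sqrt d)$, and both $\beta$ and $\eps=\eps(d,k)$ are $O(\log d/\sqrt d)$. Let $\Delta\subset\RR^h$ be an $h$-dimensional simplex that contains the origin, and let
\[
P=\Delta^r\subset\RR^k,\qquad C=P-P=(\Delta-\Delta)^r,\qquad Q=(1-\beta-\eta)C.
\]
Note that $P\subseteq C$. We take $\Lambda$ and $B$ from Proposition \ref{prop:construction}.

By Lemma \ref{lem:simplex}, a translate of $(1-\beta)(\Delta-\Delta)$ contains at most half of the vertices of $\Delta$. Therefore, a translate of $Q+\eta C=(1-\beta)C$ contains at most a $2^{-r}$ fraction of the vertices of $P$. As $2^r>N$, the body $K=B\times(P+\eta C)$ is $\Lambda$-covering.

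Its difference body is $K-K=(2B)\times(1+2\eta)C$. For $t=1-\eps-\beta-3\eta$ we have $0<t\leq1-\eps$ and $t(1+2\eta)\leq1-\beta-\eta$. Hence $t(K-K)$ is contained in $\big(2(1-\eps)B\big)\times Q$, which is not $\Lambda$-covering.
\end{proof}

\section{The covering radii of Minkowski combinations}
\label{sec:profiles}

We call a function $F\colon\RR^m_{\geq0}\to\RR_{\geq0}$ \emph{admissible} if it is continuous, non-decreasing in each variable and positively $1$-homogeneous. The last two properties imply
\begin{equation}
\label{eq:admissible}
F(s)\leq F(p)\max_{1\leq i\leq m}\frac{s_i}{p_i}\qquad\text{for all }s\in\RR^m_{\geq0}\text{ and }p\in\RR^m_{>0}.
\end{equation}
Let $\Sigma=\{s\in\RR^m_{\geq0}:s_1+\dots+s_m=1\}$. The next theorem realizes every admissible function that is within a factor $2$ of its concave envelope.

\begin{theorem}
\label{thm:universal}
Let $m\geq2$ and let $F\colon\RR^m_{\geq0}\to\RR_{\geq0}$ be admissible. Suppose that for each $p\in\RR^m_{>0}$ there is a linear function $\ell$ with $\ell\geq F$ on $\RR^m_{\geq0}$ and $\ell(p)\leq2F(p)$. Then $F$ is a uniform limit on $\Sigma$ of functions of the form
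\[
s\mapsto\mu(s_1K_1+\dots+s_mK_m)^{-1},
\]
where $K_1,\dots,K_m$ are origin symmetric convex bodies.
\end{theorem}

\begin{proof}
Adding a small positive multiple of $s_1+\dots+s_m$ to $F$ preserves the hypotheses. So we may assume that $F$ is positive away from the origin. Let $\delta>0$.

We first fix $p\in\RR^m_{>0}$ and a linear function $\ell$ as in the statement. The numbers $a_i=p_i\ell(e_i)/F(p)$ are positive and their sum is at most $2$. We apply Theorem \ref{thm:summands} in a sufficiently large dimension and dilate the $i$-th body by $F(p)/p_i$. This gives bodies $K_1^p,\dots,K_m^p$. By \eqref{eq:summands_good} and \eqref{eq:admissible}, they satisfy
\begin{equation}
\label{eq:above}
\mu\Big(\sum_is_iK_i^p\Big)^{-1}\geq\min\Big\{\ell(s),\ F(p)\max_i\frac{s_i}{p_i}\Big\}\geq F(s)
\end{equation}
for all $s\in\Sigma$, and by \eqref{eq:summands_bad} we have
\begin{equation}
\label{eq:touch}
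\mu\Big(\sum_ip_iK_i^p\Big)^{-1}\leq(1+\delta)F(p).
\end{equation}

Since $F$ is uniformly continuous on $[0,1]^m$, a sufficiently fine finite grid $\Pi\subset(0,1]^m$ has the following property: for each $s\in\Sigma$ there is $p\in\Pi$ with $s\leq p$ coordinatewise and $F(p)\leq F(s)+\delta$. Consider the Cartesian products $K_i=\prod_{p\in\Pi}K_i^p$. By \eqref{eq:product},
\[
\mu\Big(\sum_is_iK_i\Big)^{-1}=\min_{p\in\Pi}\mu\Big(\sum_is_iK_i^p\Big)^{-1}.
\]
For $s\in\Sigma$, this is at least $F(s)$ by \eqref{eq:above}. By monotonicity and \eqref{eq:touch}, it is at most $(1+\delta)(F(s)+\delta)$. As $F$ is bounded on $\Sigma$ and $\delta$ was arbitrary, the theorem follows.
\end{proof}

For two bodies, the hypothesis of Theorem \ref{thm:universal} is automatically fulfilled.

\begin{corollary}
\label{cor:profiles}
For a continuous function $\varphi\colon[0,1]\to\RR_{\geq0}$, the following statements are equivalent.
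\begin{enumerate}
\item $\varphi$ is a uniform limit of covering profiles.
\item $\varphi$ is a uniform limit of covering profiles of origin symmetric bodies.
\item On $(0,1)$, the function $\varphi(\lambda)/\lambda$ is non-increasing and the function $\varphi(\lambda)/(1-\lambda)$ is non-decreasing.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ be the $1$-homogeneous function on $\RR^2_{\geq0}$ with $F(1-\lambda,\lambda)=\varphi(\lambda)$. For $s\in\RR^2_{>0}$ and $\lambda=s_2/(s_1+s_2)$ we have
\[
F(s)=s_2\frac{\varphi(\lambda)}{\lambda}=s_1\frac{\varphi(\lambda)}{1-\lambda}.
\]
So (3) holds if and only if $F$ is non-decreasing in both variables. For a covering profile we have $F(s)=\mu(s_1K_1+s_2K_2)^{-1}$, which has this property, and (3) is preserved under limits. Hence (1) implies (3).

If (3) holds, then $F$ is admissible. For $p\in\RR^2_{>0}$, the linear function $\ell(s)=F(p)(s_1/p_1+s_2/p_2)$ dominates $F$ by \eqref{eq:admissible}, and $\ell(p)=2F(p)$. So Theorem \ref{thm:universal} yields (2), which trivially implies (1).
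\end{proof}

For instance, condition (3) holds for $\varphi(\lambda)=\max\{\lambda,1-\lambda\}$, and for every positive differentiable function with $|\varphi'|\leq\varphi$. Taking $\varphi(\lambda)=1+\frac1{2M}\sin(M\lambda)$ with $M$ large, we see that the set of those $\lambda$ for which $(1-\lambda)K_1+\lambda K_2$ is covering can have arbitrarily many connected components.

\subsection{A remark on many summands}
\label{sec:many}

In a fixed dimension, the loss of a factor $2$ cannot be iterated indefinitely. Let
\[
\kappa(K)=\inf\vol_j(gK)^{1/j},
\]
where the infimum runs over $1\leq j\leq d$ and all linear maps $g\colon\RR^d\to\RR^j$ with $g\ZZ^d=\ZZ^j$. The classical Brunn--Minkowski inequality shows that $\kappa$ is superadditive. Moreover, by \cite{kannanlovasz} and \cite[Section 1.3]{wangxue},
\[
\mu(K)^{-1}\leq\kappa(K)\leq\Big(1+\sum_{j=1}^d(j!)^{-1/j}\Big)\mu(K)^{-1}.
\]
It follows that, for $d\geq2$ and any number of convex bodies in $\RR^d$,
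\[
\sum_{i=1}^m\mu(K_i)^{-1}\leq O(\log d)\cdot\mu(K_1+\dots+K_m)^{-1}.
\]
By Theorem \ref{thm:main}, no factor smaller than $2$ works here in all dimensions. We do not know whether an absolute constant suffices. If $2$ does, then the hypothesis of Theorem \ref{thm:universal} is also necessary.

Two further questions remain open. We have not closed the gap of order $\log^2d$ between the two bounds on $c_d-\frac12$, and our estimates do not determine $c_d$ for any individual $d\geq3$. Also, nothing in our construction makes the summands tile, so it is possible that \eqref{eq:bm} holds for convex tiles with a dimension-free constant greater than $\frac12$.

\end{document}
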